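\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[A short proof of the DC structure theorem]{A short proof of the delta-convex structure theorem for distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Miura and Tanaka proved that, on a complete Finsler manifold, the points where the distance from a closed set is not differentiable form a countable union of delta-convex hypersurfaces together with a remainder of codimension two.
  We give a short elementary proof.
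  The hypersurfaces are open pieces of the explicit graphs with which Zaj\'{i}\v{c}ek covered the singular set of a convex function, so we need neither the delta-convex implicit function theorem nor a separate argument for countability.
  The same graphs give the refinement in dimension two.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper $M^m$ is a connected smooth Finsler manifold of dimension $m\geq2$, complete both forward and backward, and $N\subset M$ is nonempty and closed.
We write $\Sigma(f)$ for the set of points at which a function $f$ on an open set fails to be differentiable, and put
\[
  d_N(p):=\inf_{q\in N}d(q,p),\qquad \Sigma(N):=\Sigma(d_N|_{M\setminus N}).
\]
The \emph{singular set} $\Sigma(N)$ is also known as the medial axis or the ambiguous locus.
It is a basic example of the singular set of a solution to a Hamilton--Jacobi equation.

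\subsection{Main results}

By a theorem of Zaj\'{i}\v{c}ek \cite{Zajicek1979}, the set $\Sigma(N)$ is covered by countably many delta-convex (DC) hypersurfaces, that is, local graphs of differences of convex functions.
Miura--Tanaka \cite{MT} showed that, apart from a set of codimension two, it can be covered by such hypersurfaces lying \emph{inside} $\Sigma(N)$.
Our aim is a simple proof of their theorem.
Countable families are allowed to be finite or empty.

\begin{theorem}[Any dimension]\label{thm:main}
  There are countably many DC hypersurfaces $S_j\subset M$ and a set $R\subset M$ such that
  \[
    \Sigma(N)=\bigcup_j S_j\cup R
  \]
  and $R$ is covered by countably many DC submanifolds of dimension $m-2$.
  Moreover, every point of $R$ is the endpoint of uncountably many shortest geodesics from $N$.
\end{theorem}

The first assertion is \cite[Theorem 1.2]{MT}.
The second slightly strengthens \cite[Theorem 4.1]{MT}, where the points removed from $R$ are those with exactly two shortest geodesics.
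We also recover the two-dimensional result \cite[Theorem 1.4]{MT}.

\begin{theorem}[Dimension two]\label{thm:2D}
  If $m=2$, then the set of non-isolated points of $\Sigma(N)$ is a countable union of DC Jordan arcs.
\end{theorem}

The idea is as follows.
Locally, $\Sigma(N)$ is the singular set of a convex function $f$.
To an index $i$ and numbers $a<b$, Zaj\'{i}\v{c}ek associates an explicit DC graph that contains all points where $\partial_if$ jumps across $[a,b]$.
We observe that
\[
  a\leq\partial_if\leq b\quad\text{at every point of this graph where $f$ is differentiable.}
\]
Thus, if the limits of $\partial_if$ at a jump point avoid $[a,b]$, then near that point the whole graph is singular.
Rational $a$ and $b$ suffice, so the family of graphs is countable from the start.

\subsection{Literature}

Upper bounds for the singular set go back to Erd\H{o}s \cite{Erdos}.
The graphs used here, and Lemmas \ref{lem:graph}~(i) and \ref{lem:codim2}, are due to Zaj\'{i}\v{c}ek \cite{Zajicek1979}; see also Alberti \cite{Alberti}.
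We write the graphs as in Haj\l asz's exposition \cite{Hajlasz}.
In the opposite direction, Albano--Cannarsa \cite{AC} showed that singularities of a semi-concave function propagate along Lipschitz images when the reachable gradients miss a boundary point of the superdifferential.
We take from that theory the principle that a gap among the reachable gradients forces propagation.

The only earlier proof of the decomposition in Theorem \ref{thm:main} that we know is the original one \cite{MT}.
At a point with two shortest geodesics, it cuts out two pieces $N_1,N_2$ of $N$ (after thickening $N$ if necessary) and applies the DC implicit function theorem of Vesel\'{y}--Zaj\'{i}\v{c}ek \cite{VZ} to $d_{N_1}-d_{N_2}$.
This gives one hypersurface for each such point.
Since other branches of $\Sigma(N)$ may accumulate there, a countable subfamily is then extracted by means of a radius function, a quantitative cleaving estimate, and a compactness argument on a doubly indexed family of strata.
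That proof also quotes the differentiability criterion of Sabau--Tanaka \cite{ST} and a covering theorem of Zaj\'{i}\v{c}ek.
Here the construction and the extraction are both replaced by Lemma \ref{lem:graph} and Proposition \ref{prop:inside}, and we quote only textbook facts on convex functions and geodesics.
We keep from \cite{MT} the reason why the remainder is small, namely that three unit covectors are never collinear.

The closest precedent for Lemma \ref{lem:graph}~(ii) comes from optimal transport.
Kitagawa--McCann \cite[Theorem 2.3]{KM} consider the maximum of two convex functions whose subdifferentials are strongly separated by a hyperplane, and show that the same explicit graph is the set where the two functions agree.
Our lemma is a pointwise variant that assumes no such decomposition or separation.
It can therefore be applied to a family of graphs fixed in advance, and this is the source of the simplification.

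In dimension two, \cite{MT} uses sectors bounded by geodesics and the DC inverse function theorem.
Earlier, Zaj\'{i}\v{c}ek \cite{Zajicek2010} had obtained DC singular arcs for semi-concave functions of two variables under the Albano--Cannarsa condition, starting from a propagation theorem of Cannarsa--Yu \cite{CY}.
Lemma \ref{lem:onesided} is a special case of his result, for which we give a direct proof.

\subsection{Organization}

Section \ref{sec:convex} contains the main argument and settles the case $M=\R^m$.
Section \ref{sec:prelim} collects what we need from Finsler geometry.
Theorems \ref{thm:main} and \ref{thm:2D} are proved in Sections \ref{sec:Finsler} and \ref{sec:2D}.
Appendix \ref{app:chart} checks that the notion of DC submanifold does not depend on the chart.

\section{Generic DC structure: Convex and Euclidean cases}\label{sec:convex}

\subsection{Convex functions and DC submanifolds}

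A map on an open subset of $\R^n$ is \emph{DC} if each of its components is locally a difference of two convex functions.

\begin{definition}[DC submanifold]
  Let $1\leq n\leq m-1$.
  A set $S\subset\R^m$ is an \emph{$n$-dimensional DC submanifold} if, near each of its points and up to an isometry, it is the graph of a DC map from an open subset of $\R^n$ to $\R^{m-n}$.
  A subset of $M$ is such a submanifold if it is one in every chart.
  For $n=m-1$ we speak of a \emph{DC hypersurface}.
  A $0$-dimensional DC submanifold is a point.
\end{definition}

It is enough to test one chart around each point (Lemma \ref{lem:chart}).

In this section $I=(-r,r)$, $Q=I^m$, and $f:\overline{Q}\to\R$ is continuous and convex; the set $\Sigma(f)$ is taken in $Q$.
For $x\in Q$ the \emph{subdifferential} and the set of \emph{reachable gradients} are
\begin{align*}
  \partial f(x)&:=\{\xi\in\R^m \mid f(x')\geq f(x)+\xi\cdot(x'-x)\text{ for all }x'\in\overline{Q}\},\\
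  D^*f(x)&:=\Big\{\lim_{j\to\infty} Df(x_j) \Bigm| x_j\to x,\ x_j\notin\Sigma(f)\Big\}.
\end{align*}
The second definition applies to any locally Lipschitz function.
We use the following standard facts \cite[Theorems 5.7, 10.4, 25.1, 25.6]{Rockafellar}.
\begin{itemize}
  \item Minimizing $f$ over some variables gives a convex function of the others.
  \item $f$ is locally Lipschitz in $Q$. In particular, $D^*f(x)$ is compact.
  \item $\partial f(x)=\conv D^*f(x)$, and this set is a singleton exactly when $x\notin\Sigma(f)$.
\end{itemize}

\subsection{Hypersurfaces inside the singular set}

Fix an index $i$ and write $x=(y,t)$, where $t$ is the $i$-th coordinate and $y\in I^{m-1}$ collects the others.
For $c\in\R$ and $a<b$ define
\begin{equation}\label{eq:h}
  g_c(y):=\min_{s\in\overline{I}}\big(f(y,s)-cs\big),\qquad
  h(y):=\frac{g_a(y)-g_b(y)}{b-a}.
\end{equation}
Each $g_c$ is convex.
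Hence
\[
  \Gamma^i_{ab}:=\{(y,t)\in Q \mid t=h(y)\},
\]
the graph of $h$ over the open set $h^{-1}(I)$, is a (possibly empty) DC hypersurface.

\begin{lemma}\label{lem:graph}
  Let $x\in Q$.
  \begin{itemize}
    \item[(i)] If $a,b\in\{\xi_i\mid\xi\in\partial f(x)\}$, then $x\in\Gamma^i_{ab}$.
    \item[(ii)] If $x\in\Gamma^i_{ab}\setminus\Sigma(f)$, then $a\leq\partial_if(x)\leq b$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $x=(y,t)$, and let $t_a,t_b\in\overline{I}$ be any minimizers in the definitions of $g_a(y),g_b(y)$.
  Testing each minimum with the other minimizer gives
  \[
    g_b(y)\leq g_a(y)-(b-a)t_a,\qquad g_a(y)\leq g_b(y)+(b-a)t_b,
  \]
  that is,
  \[
    t_a\leq h(y)\leq t_b.
  \]
  In case (i), the definition of $\partial f(x)$ allows the choice $t_a=t_b=t$, so $t=h(y)$.
  In case (ii) we have $t_a\leq t\leq t_b$.
  By convexity, $f(y,s)-as$ is nondecreasing for $s\geq t_a$, and $f(y,s)-bs$ is nonincreasing for $s\leq t_b$.
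  Differentiating at $s=t\in I$ gives the claim.
\end{proof}

Let $S^i_{ab}$ be the interior of $\Sigma(f)\cap\Gamma^i_{ab}$ relative to $\Gamma^i_{ab}$, and set
\[
  S(f):=\bigcup\big\{S^i_{ab} \bigm| 1\leq i\leq m,\ a,b\in\Q,\ a<b\big\}.
\]
By construction, $S(f)$ is a countable union of DC hypersurfaces contained in $\Sigma(f)$.

\begin{proposition}\label{prop:inside}
  If $x\in\Sigma(f)\setminus S(f)$, then $D^*f(x)$ is uncountable.
\end{proposition}

\begin{proof}
  Choose $i$ so that the interval $J:=\{\xi_i\mid\xi\in\partial f(x)\}$ is not a point, and let $a<b$ be rational numbers in $J$.
  By Lemma \ref{lem:graph}~(i), $x\in\Gamma^i_{ab}$.
  Since $x\notin S^i_{ab}$, it is a limit of points of $\Gamma^i_{ab}\setminus\Sigma(f)$.
  A subsequence of the gradients at these points converges to some $\xi\in D^*f(x)$, and $a\leq\xi_i\leq b$ by Lemma \ref{lem:graph}~(ii).
  Thus the compact set $\{\xi_i\mid\xi\in D^*f(x)\}$ is dense in $J$, and so equals $J$.
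\end{proof}

\subsection{The remainder}

Formula \eqref{eq:h} with two variables in place of one gives Zaj\'{i}\v{c}ek's bound in codimension two.

\begin{lemma}\label{lem:codim2}
  The set $\{x\in Q\mid\dim\partial f(x)\geq2\}$ is covered by countably many $(m-2)$-dimensional DC submanifolds contained in $Q$.
\end{lemma}

\begin{proof}
  Choose two of the coordinates, call them $z=(z_1,z_2)$, and write $x=(y,z)$.
  For $c\in\R^2$ the function $G_c(y):=\min_{w\in\overline{I}^2}(f(y,w)-c\cdot w)$ is convex.
  Hence, for $c\in\Q^2$ and rational $\varepsilon>0$, the equations
  \begin{equation}\label{eq:codim2}
    z_k=\frac{G_c(y)-G_{c+\varepsilon e_k}(y)}{\varepsilon},\qquad k=1,2,
  \end{equation}
  define in $Q$ an $(m-2)$-dimensional DC submanifold or the empty set.
  There are countably many choices in all.

  Suppose that $\dim\partial f(x)\geq2$.
  For some pair of coordinates, the projection of $\partial f(x)$ to the $z$-plane has nonempty interior, and so contains three rational points $c$, $c+\varepsilon e_1$, $c+\varepsilon e_2$ with $\varepsilon>0$.
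  If $c'$ is any of these, then $G_{c'}(y)=f(x)-c'\cdot z$ by the definition of $\partial f(x)$.
  Therefore $x$ satisfies \eqref{eq:codim2}.
\end{proof}

\subsection{Euclidean distance functions}

Theorem \ref{thm:main} for $M=\R^m$ follows at once.
As Asplund \cite{Asplund} observed, the function
\[
  f(x):=|x|^2-d_N(x)^2=\max_{q\in N}\big(2q\cdot x-|q|^2\big)
\]
is convex.
Outside $N$ it has the same singular points as $d_N$.
If $q\in N$ is nearest to $x$, then $2q\in\partial f(x)$.
Hence $\frac12Df(x)$ is a nearest point whenever it exists, and by taking limits, so is every element of $\frac12D^*f(x)$.
The nearest points lie on a sphere, so no three of them are collinear.
Now cover $\R^m\setminus N$ by countably many open cubes disjoint from $N$.
In each cube, Proposition \ref{prop:inside} shows that a point of $\Sigma(f)\setminus S(f)$ has uncountably many nearest points and satisfies $\dim\partial f\geq2$, so Lemma \ref{lem:codim2} applies.

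\section{Preliminaries on Finsler distance functions}\label{sec:prelim}

\subsection{Shortest geodesics}

The Finsler metric $F:TM\to[0,\infty)$ is positively homogeneous of degree one on each fiber.
Off the zero section it is smooth and positive, and $F^2$ has positive definite Hessian along the fibers.
The distance $d(p,q)$ is the infimum of $\length(\sigma)=\int F(\sigma,\sigma')$ over piecewise $C^1$ curves $\sigma$ from $p$ to $q$.
The function $d_N$ is locally Lipschitz, and every such curve satisfies
\begin{equation}\label{eq:triangle}
  d_N(q)\leq d_N(p)+\length(\sigma).
\end{equation}

By the Hopf--Rinow theorem \cite[Theorem 6.6.1]{BCS}, applied to $F$ and to the reverse metric $F(x,-v)$, geodesics extend to all of $\R$, closed forward and backward balls are compact, and any two points are joined by a minimizing geodesic.
So each $p\notin N$ admits a shortest geodesic from $N$, or \emph{$N$-segment}: a unit speed geodesic $\gamma:[-d_N(p),0]\to M$ that starts in $N$ and ends at $p$.
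Applying \eqref{eq:triangle} to the parts of $\gamma$ before and after time $s$ gives
\begin{equation}\label{eq:segment}
  d_N(\gamma(s))=d_N(p)+s.
\end{equation}
Let $V(p)\subset T_pM$ be the set of final velocities $\gamma'(0)$ of the $N$-segments to $p$.
Since $N$ is closed and the geodesic flow is continuous,
\begin{equation}\label{eq:closed}
  p_j\to p\notin N,\quad v_j\in V(p_j),\quad v_j\to v\quad\Longrightarrow\quad v\in V(p).
\end{equation}

\subsection{Reachable gradients}

From now on we work in a chart of $M\setminus N$ and write $u$ for $d_N$ in that chart.
A vector $v$ at $x$ is called unit if $F(x,v)=1$.
For such $v$ let $\ell_x(v)\in\R^m$ be the gradient of $F(x,\cdot)$ at $v$.
Euler's identity and the strict convexity of $F(x,\cdot)^2$ give, for unit vectors $v\neq w$,
\begin{equation}\label{eq:fundamental}
  \ell_x(w)\cdot v<1=\ell_x(v)\cdot v,
\end{equation}
cf.\ \cite[Section 1.2]{BCS}.

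\begin{lemma}\label{lem:reachable}
  The map $\ell_x$ is injective, and no three points of its image are collinear.
  Moreover, $D^*u(x)\subset\ell_x(V(x))$.
\end{lemma}

\begin{proof}
  By \eqref{eq:fundamental}, $\ell_x(v)$ is not a convex combination of points $\ell_x(w)$ with $w\neq v$.
  This proves the first sentence.

  Suppose that $u$ is differentiable at $x$, and take $v\in V(x)$.
  Applying \eqref{eq:triangle} to short straight segments from $x$ gives $Du(x)\cdot w\leq F(x,w)$ for all $w\in\R^m$.
  By \eqref{eq:segment}, equality holds at $w=v$.
  Differentiating in $w$ at $v$, we find $Du(x)=\ell_x(v)$.
  The inclusion at an arbitrary point follows by taking limits, using \eqref{eq:closed} and the local boundedness of unit vectors.
\end{proof}

\section{Generic DC structure: Finsler manifolds}\label{sec:Finsler}

It remains to replace Asplund's formula.
Its substitute is the well-known local semi-concavity of $d_N$, which we prove by the usual endpoint variation from optimal control, cf.\ \cite{CS}.

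\begin{lemma}\label{lem:semiconcave}
  In any chart of $M\setminus N$ whose image contains the origin, there is $C>0$ such that $f(x):=C|x|^2-u(x)$ is convex near the origin.
\end{lemma}

\begin{proof}
  Let $B_\rho$ denote the closed Euclidean ball of radius $\rho$ about the origin.
  Choose $\rho>0$ and $\Lambda\geq1$ so that $B_{3\rho}$ lies in the chart and unit vectors over $B_{3\rho}$ satisfy $\Lambda^{-1}\leq|v|\leq\Lambda$.
  Put $\tau:=\rho/\Lambda$ and $\delta:=\tau/(2\Lambda)\leq\rho$.

  Let $\gamma$ be an $N$-segment to a point $x\in B_\rho$.
  Since $\gamma$ starts outside the chart, the speed bound shows that it is defined on $[-\tau,0]$ and maps this interval into $B_{2\rho}$.
  For $z\in B_\delta$ let
  \[
    \lambda(z):=\int_{-\tau}^0F\Big(\gamma(s)+\Big(1+\frac{s}{\tau}\Big)z,\ \gamma'(s)+\frac{z}{\tau}\Big)\,ds.
  \]
  The argument of $F$ stays in the compact set $B_{3\rho}\times\{(2\Lambda)^{-1}\leq|v|\leq2\Lambda\}$, where $F$ is smooth.
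  Hence $\|D^2\lambda\|\leq2C$ with $C$ independent of $x$ and $\gamma$.
  Now $\lambda(z)$ is the length of a curve from $\gamma(-\tau)$ to $x+z$, so \eqref{eq:triangle} and \eqref{eq:segment} give $u(x+z)-u(x)\leq\lambda(z)-\lambda(0)$.
  Therefore
  \[
    u(x+z)+u(x-z)-2u(x)\leq\lambda(z)+\lambda(-z)-2\lambda(0)\leq2C|z|^2.
  \]
  Thus the continuous function $f$ is midpoint convex, and hence convex, on $B_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Lemma \ref{lem:semiconcave}, $M\setminus N$ is a countable union of coordinate cubes $Q$ such that $f=C|x|^2-u$ is convex on $\overline{Q}$ for some $C$ depending on $Q$.
  In each of them $\Sigma(f)=\Sigma(N)\cap Q$.
  Let $\{S_j\}$ consist of the nonempty hypersurfaces that make up the sets $S(f)$ of all these cubes, and let $R:=\Sigma(N)\setminus\bigcup_jS_j$.

  Let $x\in R\cap Q$.
  By Proposition \ref{prop:inside}, the set $D^*f(x)=2Cx-D^*u(x)$ is uncountable.
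  By Lemma \ref{lem:reachable}, $V(x)$ is then uncountable as well, and $D^*f(x)$ does not lie on a line.
  Hence $\dim\partial f(x)\geq2$, and Lemma \ref{lem:codim2} gives the required covering of $R\cap Q$.
\end{proof}

\begin{remark}[Hamilton--Jacobi equations]
  The decomposition used only that $u$ is locally semi-concave and that no three reachable gradients at a point are collinear.
  It therefore holds for every locally semi-concave $u$ that satisfies $H(x,Du)=0$ wherever it is differentiable, if $H$ is continuous and each $H(x,\cdot)$ is strictly convex.
  Some condition on the gradients is necessary.
  In \cite[Appendix A.1]{MT} there are convex functions on $\R^2$ whose singular set is a Cantor set, and at each singular point the reachable gradients fill a segment.
\end{remark}

\section{Singular arcs in dimension two}\label{sec:2D}

Let $m=2$.
A \emph{DC Jordan arc} is a set $c([0,1])$, where $c$ is a continuous injective curve on an open interval containing $[0,1]$ whose image is a one-dimensional DC submanifold.
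For example, the graph of a DC function over a nondegenerate compact subinterval of its domain is such an arc.

\subsection{One-sided propagation}

A gap on one side of $D^*f(0)$ still makes half of the graph singular.

\begin{lemma}\label{lem:onesided}
  Let $f$ be as in Section \ref{sec:convex}.
  Suppose that $D^*f(0)$ lies in a half-plane $\{\xi_1\leq\eta\}$ and meets the line $\{\xi_1=\eta\}$ in exactly two points.
  Then $\Sigma(f)$ contains a DC Jordan arc starting at $0$.
\end{lemma}

\begin{proof}
  Let $(\eta,\alpha)$ and $(\eta,\beta)$ be the two points, with $\alpha<\beta$.
  Define $h$ by \eqref{eq:h} with $i=2$ and $\alpha<a<b<\beta$.
  Then $0\in\Sigma(f)$, and $h(0)=0$ by Lemma \ref{lem:graph}~(i).
  It suffices to show that $(y,h(y))\in\Sigma(f)$ for all small $y>0$.

  Otherwise $f$ has gradients $(\eta_j,c_j)$ at points $x_j=(y_j,h(y_j))$ with $y_j\downarrow0$.
  By Lemma \ref{lem:graph}~(ii), $c_j\in[a,b]$, so $(\eta,c_j)\in\partial f(0)$.
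  Adding the subgradient inequalities at $0$ and $x_j$ gives
  \[
    0\leq\big((\eta_j,c_j)-(\eta,c_j)\big)\cdot x_j=(\eta_j-\eta)y_j.
  \]
  A subsequence of these gradients thus converges to some $\xi\in D^*f(0)$ with $\xi_1\geq\eta$ and $\xi_2\in[a,b]$, contrary to the hypothesis.
\end{proof}

\subsection{Non-isolated singular points}

The next lemma will provide such a gap.

\begin{lemma}\label{lem:isolated}
  If $V(p)$ contains every unit vector at $p\notin N$, then $d_N$ is differentiable on a punctured neighborhood of $p$.
\end{lemma}

\begin{proof}
  Let $0<d(q,p)<d_N(p)$.
  A minimizing unit speed geodesic from $q$ to $p$ has the same final velocity as some $N$-segment, so it is the last part of that segment.
  By \eqref{eq:segment}, $d_N(q)=d_N(p)-d(q,p)$ for all such $q$.
  The function $d(\cdot,p)$ is the distance from $\{p\}$ for the reverse metric.
  Hence, by Lemma \ref{lem:semiconcave}, in a chart centered at $q$ both $C|x|^2-u$ and $C|x|^2+u$ are convex near $0$ for large $C$.
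  Their sum is smooth, so both subdifferentials at $0$ are singletons, and $d_N$ is differentiable at $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2D}]
  In the proof of Theorem \ref{thm:main}, each $S_j$ is a DC graph over an open subset of $\R$, hence a countable union of DC Jordan arcs, and $R$ is countable.
  An arc in $\Sigma(N)$ contains no isolated point of $\Sigma(N)$.
  So it suffices to find, for each non-isolated $p\in\Sigma(N)$, a DC Jordan arc in $\Sigma(N)$ containing $p$.

  Take a chart centered at $p$.
  By Lemma \ref{lem:reachable}, $D^*u(0)=\ell_0(W)$ for a closed subset $W\subset V(p)$ of the circle of unit vectors.
  The set $W$ has at least two points because $p$ is singular, and it is not the whole circle by Lemma \ref{lem:isolated}.
  Take a component of its complement; this is an open arc with distinct endpoints $v_1,v_2\in W$.
  The other open arc between $v_1$ and $v_2$ contains the rest of $W$.
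  Its image under $\ell_0$ is connected and, by Lemma \ref{lem:reachable}, misses the line through $\ell_0(v_1)$ and $\ell_0(v_2)$.
  Thus $D^*u(0)$ lies on one side of this line and meets it in exactly two points.
  The function $f$ of Lemma \ref{lem:semiconcave} has $D^*f(0)=-D^*u(0)$.
  After a rotation of the chart, Lemma \ref{lem:onesided} applies to $f$ on a small square and gives the arc.
\end{proof}

\appendix

\section{Change of charts}\label{app:chart}

The following fact concerns only the definition of DC submanifolds of $M$.
It is derived in \cite[Section 3.2]{MT} from the DC inverse function theorem.
We check it directly, using the idea of a convex control function from \cite{VZ}.

\begin{lemma}\label{lem:chart}
  A smooth diffeomorphism $\Phi$ between open subsets of $\R^m$ maps $n$-dimensional DC submanifolds to $n$-dimensional DC submanifolds.
\end{lemma}

\begin{proof}
  The claim is local.
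  We may assume that $n\geq1$, that $\Phi(0)=0$, and that the submanifold is the graph of a DC map $h$ near $0\in\R^n$ with $h(0)=0$.
  If $\Phi$ is linear, the orthogonal projection of $\Phi(y,h(y))$ to $\Phi(\{0\}\times\R^{m-n})^\perp$ is an invertible linear function of $y$, so the image is a DC graph over that subspace.
  We may therefore also assume that $D\Phi(0)=\mathrm{Id}$.

  The first $n$ components of $\Phi(y,h(y))$ then differ from $y$ by a map that is a contraction near $0$.
  By the contraction principle there are Lipschitz maps $Y$ and $k$ near $0\in\R^n$ such that the image is locally the graph of $k$, and
  \begin{equation}\label{eq:change}
    \big(Y(w),h(Y(w))\big)=\Phi^{-1}(w,k(w)).
  \end{equation}
  Write $\Delta G:=G(w+e)+G(w-e)-2G(w)$.
  Express each component of $h$ as a difference of two convex functions, and let $\phi$ be the sum of all these functions, so that $|\Delta h|\leq\Delta\phi$.
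  Let $L$ be a Lipschitz constant for $h$ and $\phi$ near $0$.
  The midpoint of $Y(w\pm e)$ differs from $Y(w)$ by $\frac12\Delta Y$, whence
  \[
    |\Delta(h\circ Y)|\leq\Delta(\phi\circ Y)+2L|\Delta Y|.
  \]
  Put $\varepsilon:=1/(2+4L)$, and keep $w\pm e$ in a ball about $0$ so small that $\|D\Phi^{-1}-\mathrm{Id}\|\leq\varepsilon$ along the graph of $k$.
  Taylor expansion of $\Phi^{-1}$ at $(w,k(w))$ in \eqref{eq:change} gives, uniformly in $w$,
  \[
    |\Delta Y|\leq\varepsilon|\Delta k|+O(|e|^2),\qquad
    (1-\varepsilon)|\Delta k|\leq|\Delta(h\circ Y)|+O(|e|^2).
  \]
  Together the three inequalities yield $|\Delta k|\leq\Delta\psi$, where $\psi(w):=2\phi(Y(w))+K|w|^2$ and $K$ is large.
  For each component $k_j$, the continuous functions $\psi$ and $\psi+k_j$ are therefore convex.
  Hence $k$ is DC.
\end{proof}

\end{document}
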